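\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weak solutions for K-BKZ shear flows]{Global weak solutions with large data\\ for shear flows of K-BKZ fluids with singular memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the existence of a global weak solution, for data of arbitrary size and in every space dimension, to the equation
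$u_{tt}=\Div\int_0^\infty U'(s,\nabla u(t)-\nabla u(t-s))\dd s+f$,
which governs rectilinear flows of K-BKZ fluids without Newtonian viscosity. The memory is assumed to be singular like $s^{-1-\alpha}$ at $s=0$, for some $\alpha\in(0,1)$. The potential $U(s,\cdot)$ need not be convex or close to a quadratic function, and it may be bounded. In particular, the result applies to fractional K-BKZ fluids with the damping function of Wagner or of Papanastasiou, Scriven and Macosko, in pipes of arbitrary cross-section. The proof rests on a monotonicity property of the constitutive operator, which holds at each material point with an exponential weight that depends on the point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The constitutive theory of Kaye \cite{Kaye} and of Bernstein, Kearsley and Zapas \cite{BKZ}, known as the K-BKZ model, is a standard description of polymer melts and concentrated solutions. It expresses the stress as a superposition of elastic stresses, each computed with a past configuration of the material as reference configuration. Two features are needed to fit experiments. The first is strain softening: after a sudden shear, the stress grows with the amount of shear only up to a maximum and then decreases \cite{Wagner,PSM}. The second, which is present in many materials, is a power-law relaxation modulus, corresponding to a memory kernel that is not integrable at the origin. The combination of the two is called the fractional K-BKZ model \cite{JM}.

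The equations of motion of such a material contain no Newtonian viscosity. The question of how far a singular kernel can take the place of viscosity goes back to the 1970s and 1980s; see \cite{Londen,HR} and the monograph \cite{RHN}. For K-BKZ fluids with strain softening, global existence for large data has, to the best of our knowledge, remained open even for plane shear flow. In this paper we settle this problem for rectilinear flows and for all non-integrable power-law singularities.

\subsection{Kinematics and derivation of the model}
Consider an incompressible fluid of unit density in a pipe $\Omega\times\R$, where $\Omega\subset\R^2$. Let $\mathbb B_s(t)$ be the left Cauchy--Green tensor of the deformation from time $t-s$ to time $t$. If the K-BKZ potential $\mathcal U(s,I)$ depends on the deformation through $I=\tr\mathbb B_s$, then the Cauchy stress is
\begin{equation}\label{eq:KBKZ}
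\mathbb T=-\pi\mathbb I+2\int_0^\infty \partial_I\,\mathcal U(s,\tr\mathbb B_s)\,(\mathbb B_s-\mathbb I)\dd s .
\end{equation}
In a \emph{rectilinear flow} each particle is displaced along the pipe by an amount $u(t,x)$, $x\in\Omega$. In terms of the \emph{relative shear} $\gamma=\nabla u(t)-\nabla u(t-s)$ we then have
\[
\mathbb B_s-\mathbb I=e_3\otimes\gamma+\gamma\otimes e_3+|\gamma|^2e_3\otimes e_3 .
\]
The flow is isochoric and the convective term vanishes. Let $\pi=-f(t)x_3$ and $U(s,\gamma):=\mathcal U(s,3+|\gamma|^2)$. The three-dimensional balance of momentum reduces, without approximation, to
\begin{equation}\label{eq:pipe}
u_{tt}=\Div\int_0^\infty U'\big(s,\nabla u(t)-\nabla u(t-s)\big)\dd s+f ,
\end{equation}
where the prime denotes the gradient with respect to the strain variable. The same equation, with $\Omega$ an interval, describes plane shear flows; in that case $\mathcal U$ may depend on both invariants of $\mathbb B_s$.

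In applications one usually takes $U'(s,\gamma)=m(s)h(|\gamma|)\gamma$, with a \emph{memory kernel} $m$ and a \emph{damping function} $h$. The examples that we have in mind are
\begin{equation}\label{eq:examples}
m(s)=s^{-1-\alpha}\e^{-\beta s},\qquad h(r)=\e^{-br}\quad\text{or}\quad h(r)=\frac1{1+br^2},
\end{equation}
with $\alpha\in(0,1)$, $\beta\ge0$ and $b>0$. These damping functions are due to Wagner \cite{Wagner} and to Papanastasiou, Scriven and Macosko \cite{PSM}, respectively. The corresponding potentials $U(s,\cdot)$ are not convex. The first is bounded and the second grows logarithmically.

\subsection{The model problem and earlier results}
Our arguments apply to a wider class of systems. Let $\Omega\subset\R^d$, $d\ge1$, be a bounded open set and let $u$ take values in $\R^N$. The symbol $Du$ stands either for $\nabla u$ or, if $N=d$, for the symmetric part of $\nabla u$. For a function $F$ of time we write
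\begin{equation}\label{eq:S}
\delta_sF(t):=F(t)-F(t-s),\qquad
\cS[F](t):=W'(F(t))+\int_0^\infty U'(s,\delta_sF(t))\dd s .
\end{equation}
Here $W$ is an equilibrium stored energy, which vanishes for fluids. Denoting time derivatives by a dot, we study the problem
\begin{equation}\label{eq:P}
\begin{aligned}
\ddot u&=\Div\cS[Du]+f &&\text{in }Q:=(0,\infty)\times\Omega,\\
u&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
u&=u_0&&\text{in }(-\infty,0]\times\Omega,\\
\dot u(0+,\cdot)&=v_0&&\text{in }\Omega .
\end{aligned}
\end{equation}

For plane shear flows of K-BKZ fluids, Brandon and Hrusa \cite{BH} constructed global smooth solutions when the data are small. Ciuperca, Heibig and Palade \cite{CHP} extended this to a class of integrable singular kernels. Hrusa and Renardy \cite{HR} studied smooth solutions of a one-dimensional model with a non-integrable kernel. The global results of this type keep the strain in the region where the stress is monotone. For large data, global solutions are available if a Newtonian viscosity is added; see Engler \cite{E87} for shear flows and Chupin \cite{Chupin} for two-dimensional flows.

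Closest to the present work are the existence theorems for weak solutions with singular kernels due to Londen \cite{Londen}, Milota, Ne\v{c}as and \v{S}ver\'ak \cite{MNS}, Engler \cite{E91}, and Bellout, Bloom and Ne\v{c}as \cite{BBN}. These allow large data and do not require viscosity. As far as we are aware, they all rely on a memory term that is linear or is dominated by a linear one, which excludes \eqref{eq:examples}. There is also a theory for equations of the form $u_t=a*\Div g(\nabla u)+f$; see \cite{Grip,E95}. There a linear convolution acts on a function of the strain at a single time, whereas in \eqref{eq:S} the nonlinearity couples two times.

Two difficulties have to be overcome. First, if $U(s,\cdot)$ is bounded, it is not evident that the energy inequality controls the strain at all. We show that the dissipation bounds $Du$ in $L^{1+\alpha}(\Omega;H^{(1+\alpha)/2}(0,T))$. Second, the energy inequality gives no compactness of $Du$ with respect to $x$, and $U'(s,\cdot)$ is not monotone. Our main observation is that, nevertheless,
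\begin{equation}\label{eq:intro-mono}
\int_\R \e^{-\lambda t}\big(\cS[F]-\cS[A]\big)\cdot(\dot F-\dot A)\dd t\ge0
\end{equation}
for \emph{all} strain histories $F$, as soon as $\lambda$ exceeds a threshold that depends only on a fractional Sobolev norm of $A$. The reason is that $A$ is almost constant on short time scales. Hence $\cS[F]-\cS[A]$ is close to $\cS[F-A]$, and \eqref{eq:intro-mono} reduces to the dissipation inequality for the history $F-A$. When $A$ is the weak limit of a sequence of approximate strains, the threshold is finite at almost every $x$, although it need not be bounded. We therefore localise the energy argument to sets on which it is bounded.

Section~\ref{sec:aux} contains the hypotheses, the notion of solution and some estimates for functions of time. In Section~\ref{sec:mono} we prove \eqref{eq:intro-mono}. Section~\ref{sec:reg} deals with a viscous regularisation of \eqref{eq:P}. In Section~\ref{sec:limit} we let the viscosity tend to zero and obtain our main result, Theorem~\ref{thm:main}. Some remaining questions are listed in Section~\ref{sec:end}.

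\section{Weak formulation and auxiliary results}\label{sec:aux}

Let $\E$ be the space of matrices in which $Du$ takes its values, with the Euclidean inner product, and let $Q_T:=(0,T)\times\Omega$. We omit target spaces from the notation for function spaces. By the inequalities of Poincar\'e and Korn, $\|Du\|_{L^r(\Omega)}$ is an equivalent norm on $W^{1,r}_0(\Omega)$ for $1<r<\infty$. Throughout, we fix
\[
\alpha\in(0,1),\qquad p:=1+\alpha,\qquad q\in(1,2],
\]
and for $z\in\E$ we set
\[
\chi(z):=\min\{|z|,1\},\qquad \omega(z):=\min\{|z|,|z|^{q-1}\},\qquad
\Theta(z):=\int_0^{|z|}\min\{r,r^{q-1}\}\dd r .
\]
We call a function $V\in C^2(\E)$ \emph{$K$-regular} if $V\ge0$, $V(0)=0$ and
\[
|V'(y+z)-V'(y)|\le K\omega(z),\qquad |V''(y+z)-V''(y)|\le K\chi(z)\qquad\text{for all }y,z\in\E .
\]
In particular, $V'(0)=0$ and $V(z)\le K|z|^2$. We assume that $U\in C^1((0,\infty)\times\E)$ and that there are constants $K,\kappa>0$ with the following properties.
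\begin{itemize}
\item[(A1)] $W$ is $K$-regular, and $U(s,\cdot)$ is $Ks^{-1-\alpha}$-regular for every $s>0$.
\item[(A2)] $-\partial_sU\ge0$ everywhere, and $-\partial_sU(s,z)\ge\kappa s^{-2-\alpha}\chi(z)^2$ for $0<s\le2$ and $z\in\E$.
\item[(A3)] If $q\ge p$, then also $-\partial_sU(s,z)\ge\kappa s^{-2-\alpha}\Theta(z)$ for $0<s\le2$ and $z\in\E$.
\end{itemize}
In this section and the next, the constants $C$ and $c$ depend only on $\alpha$, $q$, $K$ and $\kappa$.

\begin{remark}
Let $U(s,z)=m(s)V(z)$, where $m$ is the kernel in \eqref{eq:examples}, or the Rouse kernel $\sum_{k\ge1}k^2\e^{-k^2s}$ with $\alpha=\frac12$. Suppose that $V(0)=0$ and that $V''$ is bounded and Lipschitz continuous. If $V'$ is bounded and $V\ge c\chi^2$, then (A1)--(A3) hold with $W=0$ and any $q\in(1,p)$. This covers both damping functions in \eqref{eq:examples}. If instead $V(z)\ge c|z|^2$, then the assumptions hold with $q=2$ and any $K$-regular $W$. Convexity is not required in either case.\quad$\diamond$
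\end{remark}

We suppose that the material was at rest up to some time $-t_0\le0$, and we continue the history $u_0$ as a constant for $t>0$. The data are thus assumed to satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
u_0\in W^{1,2}_{\rm loc}(\R;W^{1,2}_0(\Omega)),\qquad u_0(t)=0\ \text{ for }t\le-t_0,\qquad u_0(t)=u_0(0)\ \text{ for }t\ge0,\\
v_0\in L^2(\Omega),\qquad f\in L^2(Q_T)\ \text{ for every }T>0 .
\end{gathered}
\end{equation}
The \emph{free energy} and the \emph{rate of dissipation} are the nonnegative quantities
\[
\Psi[F](t):=W(F(t))+\int_0^\infty U(s,\delta_sF(t))\dd s,\qquad
\Xi[F](t):=-\int_0^\infty(\partial_sU)(s,\delta_sF(t))\dd s .
\]

\begin{definition}\label{def:weak}
A function $u\in C(\R;W^{1,p}_0(\Omega))$ with $u=u_0$ for $t\le0$ is a weak solution of \eqref{eq:P} if the following conditions are met.
\begin{itemize}
\item For every $T>0$ we have $\dot u\in L^\infty(0,T;L^2(\Omega))$ and $U'(s,\delta_sDu)\in L^1((0,\infty)\times Q_T)$.
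\item For every $\phi\in C_c^\infty([0,\infty)\times\Omega)$,
\begin{equation}\label{eq:weak}
\int_Q\big(-\dot u\cdot\dot\phi+\cS[Du]\cdot D\phi\big)\dd x\dd t=\int_Qf\cdot\phi\dd x\dd t+\int_\Omega v_0\cdot\phi(0)\dd x .
\end{equation}
\item For a.e.\ $t>0$,
\begin{equation}\label{eq:enineq}
\begin{aligned}
&\int_\Omega\Big(\frac{|\dot u(t)|^2}2+\Psi[Du](t)\Big)\dd x+\int_{Q_t}\Xi[Du]\dd x\dd\tau\\
&\qquad\le\int_\Omega\Big(\frac{|v_0|^2}2+\Psi[Du_0](0)\Big)\dd x+\int_{Q_t}f\cdot\dot u\dd x\dd\tau .
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

The rest of this section concerns functions of time only. Let $\cP$ be the space of continuous paths $F:\R\to\E$ that vanish near $-\infty$. We put $\delta_\infty F:=F$, and for $s\in(0,\infty]$ we always write
\[
\ell=\ell(s):=\min\{s,1\}.
\]
Let $\|\cdot\|_*$ be the norm of $L^2(\R,\e^{-t}\mathrm dt)$, and let $\cP^1$ consist of the locally absolutely continuous $F\in\cP$ with $\|\dot F\|_*<\infty$. Since $\delta_sF=\int_0^s\dot F(\cdot-r)\dd r$, we have
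\begin{equation}\label{eq:P1}
\|\delta_sF\|_*\le2\ell\,\|\dot F\|_*,\qquad
\|W'(F)\|_*+\int_0^\infty\|U'(s,\delta_sF)\|_*\dd s\le C\|\dot F\|_*\qquad(F\in\cP^1).
\end{equation}
For $F\in\cP$ we define
\begin{align*}
\theta_F(s)&:=\int_\R\e^{-t}\Theta(\delta_sF)\dd t,&
\cN(F)&:=\int_0^1\theta_F(s)\frac{\mathrm ds}{s^{2+\alpha}},\\
\cI(F)&:=\int_0^1\!\!\int_\R\Theta(\delta_sF)\dd t\frac{\mathrm ds}{s^{2+\alpha}},&
[F]^2&:=\int_0^1\!\!\int_\R|\delta_sF|^2\dd t\frac{\mathrm ds}{s^{2+\alpha}} .
\end{align*}
Then $\cN$ is finite on $\cP^1$, and there $\cI(F)\le[F]^2\le C\|\dot F\|^2_{L^2(\R)}$.

\begin{lemma}\label{lem:elem}
The functions $\chi$ and $\omega$ are subadditive, and $\Theta$ is convex. For $y,z\in\E$ and $\eta\in(0,1]$,
\begin{gather}
\Theta(z/\eta)\le\eta^{-2}\Theta(z),\qquad \Theta(y+z)\le2\Theta(y)+2\Theta(z),\label{eq:doubling}\\
\chi(z)^2\le|z|\omega(z)\le2\Theta(z),\qquad \Theta(z)\le|z|\omega(z),\qquad |z|\le\chi(z)+2\Theta(z),\label{eq:compare}\\
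\omega(y)|z|\le2\eta\,\Theta(y)+2\eta^{-1}\Theta(z).\label{eq:young}
\end{gather}
If $V$ is $K$-regular, then for all $y,a,z\in\E$,
\begin{equation}\label{eq:second}
|V'(y+a+z)-V'(y+a)-V'(y+z)+V'(y)|\le K\min\{|a|\chi(z),\,2\chi(a)\omega(z)\}.
\end{equation}
\end{lemma}

\begin{proof}
Both $\chi$ and $\omega$ are concave nondecreasing functions of $|z|$ that vanish at $0$. This gives the assertions up to and including \eqref{eq:compare}. If $|z|\le\eta|y|$, then $\omega(y)|z|\le\eta|y|\omega(y)$, and otherwise $\omega(y)\le\omega(z)/\eta$. This proves \eqref{eq:young}. The left-hand side of \eqref{eq:second} equals
\[
\Big|\int_0^1\big(V''(y+z+ra)-V''(y+ra)\big)a\dd r\Big|\le K|a|\chi(z).
\]
It is also at most $2K\omega(z)$. Since $\chi\le\omega$, \eqref{eq:second} follows.
\end{proof}

\begin{lemma}\label{lem:chain}
For $F\in\cP^1$ and $t\in\R$,
\begin{equation}\label{eq:chain}
\Psi[F](t)+\int_{-\infty}^t\Xi[F]\dd\tau=\int_{-\infty}^t\cS[F]\cdot\dot F\dd\tau .
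\end{equation}
Consequently, $\int_\R\e^{-t}\cS[F]\cdot\dot F\dd t=\int_\R\e^{-t}(\Psi[F]+\Xi[F])\dd t$.
\end{lemma}

\begin{proof}
For $0<s_1<s_2<\infty$, the function $t\mapsto\int_{t-s_2}^{t-s_1}U(t-\tau,F(t)-F(\tau))\dd\tau$ is locally absolutely continuous, with derivative
\[
U(s_1,\delta_{s_1}F)-U(s_2,\delta_{s_2}F)+\int_{s_1}^{s_2}\big((\partial_sU)(s,\delta_sF)+U'(s,\delta_sF)\cdot\dot F\big)\dd s .
\]
We integrate over $(-\infty,t)$ and let $s_1\to0$ and $s_2\to\infty$. By (A1) and \eqref{eq:P1}, the integral of $U(s,\delta_sF)$ is $O(s^{-1-\alpha}\ell^2)$, so the first two terms disappear. The remaining terms with $U$ and $\partial_sU$ converge monotonically, and the term with $U'$ converges by \eqref{eq:P1}. Adding the chain rule for $W(F)$ gives \eqref{eq:chain}. For the last assertion, multiply \eqref{eq:chain} by $\e^{-t}$ and integrate.
\end{proof}

The next lemma shows that a bound on truncated increments controls the large increments as well. It is in the spirit of the characterisation of Sobolev spaces by Nguyen \cite{Nguyen} and Bourgain and Nguyen \cite{BN}. We shall use the one-dimensional fractional Morrey inequality \cite{GRR}: if $\phi$ is continuous on $[\tau,t]$, then
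\begin{equation}\label{eq:GRR}
|\phi(t)-\phi(\tau)|^2\le C(t-\tau)^\alpha\int_\tau^t\!\!\int_\tau^t\frac{|\phi(a)-\phi(b)|^2}{|a-b|^{2+\alpha}}\dd a\dd b .
\end{equation}
For an interval $J$, let
\[
\cJ_J:=\int_J\int_J\frac{\chi(F(t)-F(\tau))^2}{|t-\tau|^{2+\alpha}}\dd\tau\dd t .
\]
Since $\chi$ is subadditive, \eqref{eq:GRR} with $\phi=\chi(F(\cdot)-F(\tau))$ yields
\begin{equation}\label{eq:GRRchi}
\chi(F(t)-F(\tau))^2\le C(t-\tau)^\alpha\cJ_{[\tau,t]} .
\end{equation}

\begin{lemma}\label{lem:coercive}
For every $F\in\cP$,
\[
\cN(F)\le C\int_\R\e^{-t}\,\Xi[F]\dd t,\qquad \cI(F)\le C\int_\R\Xi[F]\dd t,\qquad [F]^p\le C\Big(1+\int_\R\Xi[F]\dd t\Big).
\]
\end{lemma}

\begin{proof}
Let $J=[k,k+2]$, $k\in\mathbb Z$, and $X_k:=\int_J\Xi[F]\dd t$. We claim that
\begin{equation}\label{eq:local}
\int_J\!\int_J\frac{\Theta(F(t)-F(\tau))}{|t-\tau|^{2+\alpha}}\dd\tau\dd t\le CX_k,\qquad
\int_J\!\int_J\frac{|F(t)-F(\tau)|^2}{|t-\tau|^{2+\alpha}}\dd\tau\dd t\le C\big(X_k+X_k^{2/p}\big).
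\end{equation}
The lemma follows by summation over $k$, with the weights $\e^{-k}$ in the case of $\cN$. Indeed, any two points at distance at most $1$ lie in one of these intervals, and $\sum_kX_k^{2/p}\le(\sum_kX_k)^{2/p}$.

By (A2) we have $\cJ_J\le CX_k$. It therefore suffices to estimate the integrals in \eqref{eq:local} over the set $G$ of pairs with $|F(t)-F(\tau)|\ge1$. Let $\tau_0=k$, and let $\tau_{i+1}$ be the first time in $(\tau_i,k+2]$ at which $|F-F(\tau_i)|=\frac14$, if there is one. By uniform continuity, this produces finitely many intervals $J_i=[\tau_i,\tau_{i+1}]$. By \eqref{eq:GRRchi}, $|J_i|^{-\alpha}\le C\cJ_{J_i}$. Hence the function $\varrho:=\sum_i|J_i|^{-1}\mathbf 1_{J_i}$ satisfies
\[
\int_\R\varrho^p\dd t=\sum_i|J_i|^{-\alpha}\le CX_k .
\]
If $[\tau,t]\subset J$ contains exactly $j$ of the intervals $J_i$, then $|F(t)-F(\tau)|\le(j+3)/4$. On $G$ this forces $j\ge1$, and so
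\[
1\le|F(t)-F(\tau)|\le\Big|\int_\tau^t\varrho\dd r\Big|\le|t-\tau|\,M(t)\qquad\text{for }(t,\tau)\in G,
\]
where $M$ is the uncentred maximal function of $\varrho$. If $q<p$, the first integral over $G$ is therefore at most
\[
2\int_JM(t)^q\int_{1/M(t)}^\infty s^{q-1-p}\dd s\dd t=\frac2{p-q}\int_JM^p\dd t\le CX_k ,
\]
by the Hardy--Littlewood inequality. If $q\ge p$, the first bound in \eqref{eq:local} follows directly from (A3). By Young's convolution inequality, the second integral over $G$ is at most
\[
2\int_0^2\|\varrho*\mathbf 1_{[0,s]}\|_{L^2(\R)}^2\frac{\mathrm ds}{s^{1+p}}\le2\|\varrho\|_{L^p(\R)}^2\int_0^2s^{3-\frac2p-p}\,\frac{\mathrm ds}s\le CX_k^{2/p},
\]
because $3-\frac2p-p=(p-1)(2-p)/p>0$.
\end{proof}

\begin{lemma}\label{lem:incr}
Let $F\in\cP$. For all $s\in(0,\infty]$ and $t\in\R$,
\begin{equation}\label{eq:incr}
\theta_F(s)\le C\ell^{p}\cN(F),\qquad \e^{-t}\chi(\delta_sF(t))^2\le C\ell^\alpha\cN(F).
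\end{equation}
For $0<s\le1$,
\begin{equation}\label{eq:incr2}
\|\delta_sF\|_{L^2(\R)}\le Cs^{p/2}[F],\qquad \|\delta_sF\|_{L^\infty(\R)}\le Cs^{\alpha/2}[F].
\end{equation}
\end{lemma}

\begin{proof}
Let $0<r<s\le1$. From $\delta_sF(t)=\delta_rF(t)+\delta_{s-r}F(t-r)$ and \eqref{eq:doubling} we get $\theta_F(s)\le2\theta_F(r)+2\theta_F(s-r)$. Averaging over $r$ gives
\[
\theta_F(s)\le\frac4s\int_0^s\theta_F(r)\dd r\le4s^p\cN(F).
\]
The first bound in \eqref{eq:incr2} is proved in the same way, and the second follows from \eqref{eq:GRR}. For $s\le1$, the second bound in \eqref{eq:incr} follows from \eqref{eq:GRRchi}, since $\cJ_{[t-s,t]}\le4\e^t\cN(F)$.

Now let $s>1$. We write $F(t)=\sum_{k\ge0}\delta_1F(t-k)$ and use convexity with the weights $c_k=6\pi^{-2}(k+1)^{-2}$. By \eqref{eq:doubling},
\[
\theta_F(s)\le4\theta_F(\infty)\le4\sum_{k\ge0}c_k^{-1}\e^{-k}\theta_F(1)\le C\cN(F).
\]
Finally, we cut $(t-s,t]$ at the points $t-k$. As $\chi$ is subadditive, $\chi(\delta_sF(t))\le C\sum_{k\ge0}(\e^{t-k}\cN(F))^{1/2}$, which completes the proof.
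\end{proof}

\section{Monotonicity of the constitutive operator}\label{sec:mono}

For $\lambda\ge1$ and $F,G\in\cP^1$, let
\[
B_\lambda(F,G):=\int_\R\e^{-\lambda t}\,\cS[F]\cdot\dot G\dd t .
\]
This expression is linear in $G$. A change of time scale reduces its study to the case $\lambda=1$. Indeed, set
\[
F^\lambda(t):=F(t/\lambda),\qquad U^\lambda(s,z):=\lambda^{-1-\alpha}U(s/\lambda,z),\qquad W^\lambda:=\lambda^{-\alpha}W .
\]
The pair $(U^\lambda,W^\lambda)$ satisfies (A1)--(A3) with the same constants as $(U,W)$. If $\widetilde B_1$ denotes the form $B_1$ associated with this pair, then
\begin{equation}\label{eq:scaling}
B_\lambda(F,G)=\lambda^\alpha\widetilde B_1(F^\lambda,G^\lambda),\qquad \cI(F^\lambda)\le\lambda^{-\alpha}\cI(F),\qquad [F^\lambda]^2\le\lambda^{-\alpha}[F]^2 .
\end{equation}

We need bounds on $B_\lambda(F,G)$ that do not involve $\dot G$. They come from a dyadic telescoping argument of the kind used to construct Young's integral \cite{Young}. When $s=\infty$, terms evaluated at $t-s$ are understood to be zero.

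\begin{lemma}\label{lem:pair}
Let $F,G\in\cP^1$, $s\in(0,\infty]$ and $\beta\ge0$. Suppose that $b:\R\to\E$ is continuous and that, for all $t\in\R$ and $h\in(0,1]$,
\[
|b(t)|\le\beta\,\omega(\delta_sF(t)),\qquad
|\delta_hb(t)|\le\beta\,\omega(\delta_hF(t))+\beta\,\omega(\delta_hF(t-s))+R_h(t),
\]
with measurable functions $R_h\ge0$. Then, with $\theta:=\theta_F+\theta_G$ and $h_j:=2^{-j}\ell$,
\begin{equation}\label{eq:pair}
\Big|\int_\R\e^{-t}b\cdot\dot G\dd t\Big|\le C\beta\Big(\frac{\theta(s)}\ell+\sum_{j\ge0}\frac{\theta(h_j)}{h_j}\Big)
+\sum_{j\ge1}\frac1{h_j}\int_\R\e^{-t}R_{h_j}(t+h_j)\,|\delta_{h_j}G(t)|\dd t .
\end{equation}
The expression in parentheses is at most $C\ell^\alpha(\cN(F)+\cN(G))$.
\end{lemma}

\begin{proof}
Let $\tilde b(t):=\e^{-t}b(t)$. We have $\|b\|_*<\infty$ and $\|h^{-1}\delta_hG-\dot G\|_*\to0$ as $h\to0$. Moreover,
\[
\frac{\delta_hG(t)}h-\frac{\delta_{2h}G(t)}{2h}=\frac{\delta_hG(t)-\delta_hG(t-h)}{2h}.
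\]
Summing over $h=h_j$ and shifting the variable of integration, we obtain
\[
\int_\R\tilde b\cdot\dot G\dd t=\frac1\ell\int_\R\tilde b\cdot\delta_\ell G\dd t-\sum_{j\ge1}\frac1{2h_j}\int_\R\big(\tilde b(t+h_j)-\tilde b(t)\big)\cdot\delta_{h_j}G(t)\dd t .
\]
By \eqref{eq:young} with $\eta=1$, the first term is at most $2\beta(\theta(s)+\theta(\ell))/\ell$ in absolute value. In the sum we use
\[
|\tilde b(t+h)-\tilde b(t)|\le h\,\e^{-t}|b(t)|+\e^{-t}|\delta_hb(t+h)| .
\]
By \eqref{eq:young} with $\eta=2^{-j}$, the first part contributes at most $\beta\sum_{j\ge1}(2^{-j}\theta(s)+2^j\theta(h_j))$, and $2^j\le1/h_j$. For the second part we use the hypothesis on $\delta_hb$ and \eqref{eq:young} with $\eta=1$. Note that $\int_\R\e^{-t}\Theta(\delta_hF(t+r))\dd t=\e^r\theta_F(h)$, and that only shifts $r\le1$ occur. This proves \eqref{eq:pair}. The last assertion follows from \eqref{eq:incr}.
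\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $\lambda\ge1$ and $\eta\in(0,1]$, and let $F,G\in\cP^1$ vanish for $t\le-t_0$. Then $B_\lambda(F,F)\ge0$, and
\begin{align}
|B_\lambda(F,G)|&\le C\e^{\lambda t_0}\big(\eta\,\cI(F)+\eta^{-1}\cI(G)\big),\label{eq:bil1}\\
|B_\lambda(F,G)|&\le C\e^{\lambda t_0}[F]\,[G].\label{eq:bil2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} we may take $\lambda=1$. Nonnegativity follows from Lemma~\ref{lem:chain}. We apply Lemma~\ref{lem:pair}, with $R_h=0$, to $b=U'(s,\delta_sF)$ with $\beta=Ks^{-1-\alpha}$, and to $b=W'(F)$ with $s=\infty$ and $\beta=K$. By the last assertion of that lemma, the range $1\le s\le\infty$ contributes at most $C(\cN(F)+\cN(G))$. For $s<1$ we use
\[
\sum_{j\ge0}\int_0^1\frac{\theta(2^{-j}s)}{2^{-j}s}\,\frac{\mathrm ds}{s^{1+\alpha}}=\sum_{j\ge0}2^{-j\alpha}\int_0^{2^{-j}}\theta(h)\frac{\mathrm dh}{h^{2+\alpha}}\le C\big(\cN(F)+\cN(G)\big).
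\]
Thus
\[
|B_1(F,G)|\le C\big(\cN(F)+\cN(G)\big)\le C\e^{t_0}\big(\cI(F)+\cI(G)\big).
\]
Replacing $G$ by $G/\eta$ and using \eqref{eq:doubling} gives \eqref{eq:bil1}. This argument used only (A1), which remains true when $q$ is replaced by $2$. For $q=2$ we have $\cI=\frac12[\,\cdot\,]^2$ and every $\eta>0$ is allowed. Optimising over $\eta$ gives \eqref{eq:bil2}.
\end{proof}

\begin{theorem}\label{thm:mono}
Assume {\rm(A1)--(A3)}. There are constants $C_*\ge1$ and $c_*>0$, depending only on $\alpha$, $q$, $K$ and $\kappa$, with the following property. If $A\in\cP^1$ and $\lambda^\alpha\ge C_*(1+[A]^2)$, then
\begin{equation}\label{eq:mono}
B_\lambda(F,F-A)-B_\lambda(A,F-A)\ge c_*\lambda^{1+\alpha}\int_\R\e^{-\lambda t}\,\Theta(F-A)\dd t\qquad\text{for all }F\in\cP^1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Z:=F-A$. We first take $\lambda=1$ and suppose that $[A]\le\varepsilon$ and that $W$ is $\varepsilon$-regular, where $\varepsilon\in(0,1]$ will be fixed below. By Lemmas~\ref{lem:chain} and~\ref{lem:coercive},
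\begin{equation}\label{eq:diag}
B_1(Z,Z)\ge c\,\cN(Z).
\end{equation}
By \eqref{eq:P1} and Fubini's theorem,
\[
B_1(A+Z,Z)-B_1(A,Z)-B_1(Z,Z)=\int_0^\infty\!\!\int_\R\e^{-t}b_s\cdot\dot Z\dd t\frac{\mathrm ds}{s^{1+\alpha}}+\int_\R\e^{-t}b_\infty\cdot\dot Z\dd t .
\]
Here, with $V_s:=s^{1+\alpha}U(s,\cdot)$ and $V_\infty:=W$, we have set
\[
b_s:=E_s(\delta_sA,\delta_sZ),\qquad E_s(a,z):=V_s'(a+z)-V_s'(a)-V_s'(z).
\]

Let $s<\infty$. Since $V_s'(0)=0$, three applications of \eqref{eq:second} give
\begin{align*}
|E_s(a,z)|&\le2K\chi(a)\,\omega(z),\\
|E_s(a,z)-E_s(a,\tilde z)|&\le2K\chi(a)\,\omega(z-\tilde z),\\
|E_s(a,z)-E_s(\tilde a,z)|&\le K|a-\tilde a|\,\chi(z).
\end{align*}
By \eqref{eq:incr2}, we have $\chi(\delta_sA)\le C\varepsilon s^{\alpha/2}$ if $s\le1$, and $\chi(\delta_sA)\le\min\{1,C\varepsilon s\}$ if $s\ge1$. In both cases $\chi(\delta_sA)\le C(\varepsilon s)^{\alpha/2}$ on $\R$. Hence $b_s$ satisfies the hypotheses of Lemma~\ref{lem:pair}, with both paths equal to $Z$ and with
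\[
\beta=C(\varepsilon s)^{\alpha/2},\qquad R_h(t)=K\chi(\delta_sZ(t))\big(|\delta_hA(t)|+|\delta_hA(t-s)|\big).
\]
The first term on the right-hand side of \eqref{eq:pair} is at most $C(\varepsilon s)^{\alpha/2}\ell^\alpha\cN(Z)$.

For the second term, let $h\le\ell$ and use $|\delta_hZ|\le\chi(\delta_hZ)+2\Theta(\delta_hZ)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:incr},
\begin{align*}
\int_\R\e^{-t}R_h(t+h)\,\chi(\delta_hZ)\dd t
&\le C\sup_{t\in\R}\big(\e^{-t/2}\chi(\delta_sZ(t+h))\big)\,\|\delta_hA\|_{L^2(\R)}\,\theta_Z(h)^{1/2}\\
&\le C\varepsilon\,\ell^{\alpha/2}h^{p}\,\cN(Z).
\end{align*}
Since $\chi\le1$, the same lemma also gives
\[
\int_\R\e^{-t}R_h(t+h)\,\Theta(\delta_hZ)\dd t\le C\|\delta_hA\|_{L^\infty(\R)}\,\theta_Z(h)\le C\varepsilon\,\ell^{\alpha/2}h^{p}\,\cN(Z).
\]
We divide by $h$ and sum over $h=h_j$. As $\varepsilon\ell^{\alpha/2}\le(\varepsilon s)^{\alpha/2}$, we arrive at
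\[
\Big|\int_\R\e^{-t}b_s\cdot\dot Z\dd t\Big|\le C(\varepsilon s)^{\alpha/2}\ell^\alpha\,\cN(Z).
\]
For $s=\infty$ we argue in the same way, with $K$ replaced by $\varepsilon$ and with the trivial bound $\chi(A)\le1$. The corresponding integral is then at most $C\varepsilon\,\cN(Z)$. Since $\int_0^\infty s^{-1-\alpha/2}\ell^\alpha\dd s<\infty$, we conclude that
\[
|B_1(A+Z,Z)-B_1(A,Z)-B_1(Z,Z)|\le C\varepsilon^{\alpha/2}\cN(Z).
\]
We now fix $\varepsilon$ so small that this is at most half of the right-hand side of \eqref{eq:diag}. By \eqref{eq:incr} with $s=\infty$,
\begin{equation}\label{eq:mono1}
B_1(A+Z,Z)-B_1(A,Z)\ge c_*\int_\R\e^{-t}\Theta(Z)\dd t .
\end{equation}

In the general case, let $C_*:=\max\{\varepsilon^{-2},K/\varepsilon\}$. Then $[A^\lambda]\le\varepsilon$ and $W^\lambda$ is $\varepsilon$-regular. We apply \eqref{eq:mono1} to $U^\lambda$, $W^\lambda$, $A^\lambda$ and $Z^\lambda$, and \eqref{eq:mono} follows from \eqref{eq:scaling}.
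\end{proof}

\section{Solvability of the regularised problem}\label{sec:reg}

For $n\in\mathbb N$ we add a Newtonian viscosity $1/n$ and consider
\begin{equation}\label{eq:Pn}
\dot v^n=\Div\Big(\cS[Du^n]+\frac1nDv^n\Big)+f\ \text{ in }Q,\qquad v^n(0)=v_0,\qquad u^n(t)=u_0(t)+\int_0^tv^n\dd\tau ,
\end{equation}
where $v^n$ is extended by zero to $t<0$. By a solution we mean a function $v^n$ that belongs to $L^2(0,T;W^{1,2}_0(\Omega))\cap W^{1,2}(0,T;W^{-1,2}(\Omega))$ for every $T>0$ and satisfies the equation in the sense of distributions. We write $F^n:=Du^n$ and $F_0:=Du_0$, and regard these, for fixed $x$, as paths. From now on, constants may also depend on $\Omega$ and on the data, but not on $n$.

Let $L^r_*(Q)$ be the Lebesgue space for the finite measure $\e^{-t}\dd x\dd t$ on $Q$. We fix an exponent $r$ such that
\[
r=2\quad\text{if }q=2,\qquad 2<r<\min\Big\{\frac p{p-1},\frac q{q-1}\Big\}\quad\text{if }q<2,
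\]
and let $r'\le2$ be its conjugate exponent.

\begin{theorem}\label{thm:reg}
Assume {\rm(A1)--(A3)} and \eqref{eq:data}. For every $n$, problem \eqref{eq:Pn} has a unique solution, and $u^n$ satisfies \eqref{eq:enineq} for all $t>0$. If $f$ vanishes for large $t$, then
\begin{equation}\label{eq:bounds}
\sup_{t>0}\|v^n(t)\|_{L^2(\Omega)}+\frac1n\|Dv^n\|^2_{L^2(Q)}+\int_\Omega\big(\cI(F^n)+[F^n]^p\big)\dd x+\|\cS[F^n]\|_{L^r_*(Q)}\le C .
\end{equation}
\end{theorem}

\begin{proof}
Fix $T>0$. Given $\bar v\in L^2(0,T;W^{1,2}_0(\Omega))$, extended by zero in time, let $\bar u:=u_0+\int_0^t\bar v\dd\tau$. By \eqref{eq:P1}, $\cS[D\bar u]\in L^2(Q_T)$. Let $v$ be the solution of the linear parabolic problem obtained from \eqref{eq:Pn} by inserting $\cS[D\bar u]$ in place of $\cS[Du^n]$. For $\mu\ge1$, write $\|g\|_{(\mu)}:=\|\e^{-\mu t}g\|_{L^2(Q_T)}$. For two functions $\bar v_1$ and $\bar v_2$, the linear energy estimate and (A1) give
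\begin{align*}
\frac1n\|Dv_1-Dv_2\|_{(\mu)}&\le\|\cS[D\bar u_1]-\cS[D\bar u_2]\|_{(\mu)}\\
&\le K\Big(\frac1\mu+\int_0^\infty\min\Big\{s,\frac1\mu\Big\}\frac{\mathrm ds}{s^{1+\alpha}}\Big)\|D\bar v_1-D\bar v_2\|_{(\mu)} .
\end{align*}
The factor on the right is $O(\mu^{\alpha-1})$, so $\bar v\mapsto v$ is a contraction for large $\mu$. As $T$ is arbitrary, there is a unique global solution.

We test \eqref{eq:Pn} with $v^n$ and use \eqref{eq:chain} for a.e.\ $x$. This gives \eqref{eq:enineq} as an equality, with the additional term $\frac1n\|Dv^n\|^2_{L^2(Q_t)}$ on the left. By \eqref{eq:P1} and \eqref{eq:chain}, the function $\Psi[F_0](0)+\int_{-\infty}^0\Xi[F_0]\dd t$ is integrable over $\Omega$. If $f$ vanishes for large $t$, it follows that the first two terms in \eqref{eq:bounds} are bounded, and so is $\int_\Omega\int_\R\Xi[F^n]\dd t\dd x$. Lemma~\ref{lem:coercive} then bounds the third term.

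Our choice of $r$ ensures that $\omega(z)^r\le|z|\omega(z)\le2\Theta(z)$ and $p/r>\alpha$. By \eqref{eq:incr} we have $\|\omega(\delta_sF^n)\|_{L^r_*(Q)}\le C\ell^{p/r}$ for $s\in(0,\infty]$. Minkowski's inequality and (A1) now give
\[
\|\cS[F^n]\|_{L^r_*(Q)}\le C+C\int_0^\infty\ell^{p/r}s^{-1-\alpha}\dd s<\infty.\qedhere
\]
\end{proof}

To regularise in time we use the exponential kernels $\rho_k(t):=k\e^{-kt}\mathbf 1_{\{t>0\}}$, $k\in\mathbb N$, following Landes \cite{Landes}.

\begin{lemma}\label{lem:velocity}
If $f$ vanishes for large $t$, then the sequence $(v^n)$ is relatively compact in $L^{r'}_*(Q)$.
\end{lemma}

\begin{proof}
Let $y^n:=u^n-u_0$, $Y^n:=Dy^n$ and $w:=\rho_k*v^n$. Then $\dot w=k(v^n-w)$ and $w(0)=0$. We test \eqref{eq:Pn} with $\e^{-t}(v^n-w)$. The inertial term is
\[
\int_0^\infty\e^{-t}\Big(\frac12\frac{\mathrm d}{\mathrm dt}\|v^n-w\|^2_{L^2(\Omega)}+k\|v^n-w\|^2_{L^2(\Omega)}\Big)\dd t\ge k\|v^n-w\|^2_{L^2_*(Q)}-\frac12\|v_0\|^2_{L^2(\Omega)} .
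\]
By \eqref{eq:bounds}, the viscous term and the force term are bounded uniformly in $n$ and $k$. The remaining term is $\int_\Omega B_1(F^n,Y^n-\rho_k*Y^n)\dd x$. It is uniformly bounded by \eqref{eq:bil1}, since Jensen's inequality and \eqref{eq:doubling} give
\[
\cI(Y^n-\rho_k*Y^n)\le4\cI(Y^n)\le8\cI(F^n)+8\cI(F_0).
\]
Therefore
\begin{equation}\label{eq:time}
\|v^n-\rho_k*v^n\|^2_{L^2_*(Q)}\le C/k .
\end{equation}

By \eqref{eq:incr2} and \eqref{eq:bounds}, the sequence $(y^n)$ is bounded in $L^\infty(0,T;W^{1,p}_0(\Omega))\cap W^{1,\infty}(0,T;L^2(\Omega))$ for every $T$. By the Aubin--Lions lemma it is relatively compact in $L^p(Q_T)$, and hence in $L^{r'}(Q_T)$ if $r'<2$. If $r'=2$, then $q=2$ and $[F^n]^2=2\cI(F^n)$, so the same argument applies with $2$ in place of $p$. Thus, for fixed $k$, the functions $\rho_k*v^n=k(y^n-\rho_k*y^n)$ form a relatively compact set in $L^{r'}(Q_T)$. They are bounded in $L^\infty(0,\infty;L^2(\Omega))$, so the same is true in $L^{r'}_*(Q)$. Together with \eqref{eq:time}, this proves the lemma.
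\end{proof}

\section{Existence of a solution to the K-BKZ problem}\label{sec:limit}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$ be a bounded open set and $\alpha\in(0,1)$. Assume {\rm(A1)--(A3)}, and let $u_0$, $v_0$ and $f$ satisfy \eqref{eq:data}. Then problem \eqref{eq:P} has a global weak solution $u$ in the sense of Definition~\ref{def:weak}, and
\[
Du\in L^{1+\alpha}\big(\Omega;H^{(1+\alpha)/2}(0,T)\big)\qquad\text{for every }T>0 .
\]
Moreover, along a subsequence, the solutions of \eqref{eq:Pn} satisfy, for every $T>0$,
\begin{itemize}
\item $v^n\to\dot u$ strongly in $L^1(Q_T)$ and weakly-$*$ in $L^\infty(0,T;L^2(\Omega))$;
\item $Du^n\to Du$ strongly in $L^1(Q_T)$;
\item $\cS[Du^n]\to\cS[Du]$ strongly in $L^1(Q_T)$.
\end{itemize}
\end{theorem}

\begin{proof}
By uniqueness in Theorem~\ref{thm:reg}, the restriction of $u^n$ to $t\le T$ does not change if $f$ is replaced by zero for $t>T$. The argument below applies to any subsequence of $(u^n)$. By a diagonal procedure, we may therefore assume that $f$ vanishes for large $t$.

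\medskip\noindent\emph{Step 1. Weak limits.}
Let $H$ be the space of paths $G\in\cP$ that vanish for $t\le-t_0$ and satisfy $[G]<\infty$. By \eqref{eq:incr2} and Fatou's lemma, $(H,[\,\cdot\,])$ is a separable Hilbert space, and convergence in $H$ implies locally uniform convergence. By \eqref{eq:bounds} and Lemma~\ref{lem:velocity}, along a subsequence,
\begin{equation}\label{eq:conv}
F^n\rightharpoonup F\ \text{ in }L^p(\Omega;H),\qquad v^n\to v\ \text{ in }L^{r'}_*(Q),\qquad v^n\overset*\rightharpoonup v\ \text{ in }L^\infty(0,\infty;L^2(\Omega)).
\end{equation}
Extend $v$ by zero to $t<0$, and let $y:=\int_0^tv\dd\tau$ and $u:=u_0+y$. Then $u^n(t)\rightharpoonup u(t)$ in $W^{1,p}_0(\Omega)$ for every $t$, and $F=Du$. Hence $u\in C(\R;W^{1,p}_0(\Omega))$, and $Du$ has the stated regularity. The functional $\cI$ is convex and lower semicontinuous on $H$, so $\cI(F)\in L^1(\Omega)$.

\medskip\noindent\emph{Step 2. Comparison functions.}
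The limit $v$ is too rough to be used as a test function, so we regularise it. Extend $y$ and $v$ by zero outside $\Omega$. We choose spatial mollification operators $M_k$, with nonnegative kernels and radii tending to zero, and functions $v_{0,k}\in C_c^\infty(\Omega)$, such that
\begin{equation}\label{eq:choice}
k\|v-M_kv\|^2_{L^2_*(Q)}+\|v_0-v_{0,k}\|_{L^2(\Omega)}+k^{-1/2}\|\nabla v_{0,k}\|_{L^\infty(\Omega)}\to0\qquad\text{as }k\to\infty .
\end{equation}
Let $\zeta_k(t):=k^{-1}(1-\e^{-kt})\mathbf 1_{\{t>0\}}$, and define
\[
y_k:=\rho_k*M_ky+\zeta_kv_{0,k},\qquad w_k:=\dot y_k,\qquad A_k:=F_0+Dy_k .
\]
For each $k$, the functions $w_k$, $\nabla w_k$ and $\dot w_k$ are bounded on $Q$. Furthermore,
\begin{equation}\label{eq:wk}
\dot w_k=k(M_kv-w_k),\qquad w_k(0+)=v_{0,k},\qquad w_k\to v\ \text{ in }L^2_*(Q).
\end{equation}
For a.e.\ $x$, the paths $A_k$ and $F^n$ belong to $\cP^1$ and coincide for $t\le0$.

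Convolution with $\rho_k$ is a contraction on $H$ that converges strongly to the identity, and $[\zeta_k]\le Ck^{-1/2}$. It follows that
\begin{equation}\label{eq:Ak}
A_k\to F\qquad\text{in }L^p(\Omega;H).
\end{equation}
By Jensen's inequality, $\cI(A_k)\le C\big(\cI(F_0)+M_k(\cI(Dy))+1\big)$. Since $\cI(Dy)$ is integrable, the functions $\cI(A_k)$ are equi-integrable on $\Omega$. We restrict $k$ to a subsequence along which $A_k\to F$ in $H$ for a.e.\ $x$. Then
\[
\Lambda(x):=\sup_k\,[A_k(\cdot,x)]<\infty\qquad\text{for a.e.\ }x\in\Omega .
\]

\medskip\noindent\emph{Step 3. A local energy inequality.}
Fix $\lambda\ge1$, and set
\[
\Phi_{n,k}(x):=B_\lambda(F^n,F^n-A_k)=\int_0^\infty\e^{-\lambda t}\,\cS[F^n]\cdot D(v^n-w_k)\dd t .
\]
We claim that, for every $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$,
\begin{equation}\label{eq:locen}
\limsup_{k\to\infty}\limsup_{n\to\infty}\int_\Omega\varphi\,\Phi_{n,k}\dd x\le0 .
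\end{equation}
Let $z:=v^n-w_k$. We test \eqref{eq:Pn} with $\e^{-\lambda t}\varphi z$, write $\dot v^n=\dot z+\dot w_k$, and discard the nonnegative term $\frac\lambda2\int_Q\e^{-\lambda t}\varphi|z|^2\dd x\dd t$. This yields
\begin{align*}
\int_\Omega\varphi\,\Phi_{n,k}\dd x\le{}&\frac12\|v_0-v_{0,k}\|^2_{L^2(\Omega)}+\int_Q\e^{-\lambda t}\big(\varphi f\cdot z+|\nabla\varphi|\,|\cS[F^n]|\,|z|\big)\dd x\dd t\\
&-\frac1n\int_Q\e^{-\lambda t}Dv^n\cdot D(\varphi z)\dd x\dd t-\int_Q\e^{-\lambda t}\varphi\,\dot w_k\cdot z\dd x\dd t .
\end{align*}
By \eqref{eq:bounds} and \eqref{eq:conv}, the upper limit of the second term as $n\to\infty$ is at most $C(\varphi)\|v-w_k\|_{L^2_*(Q)}$. In the third term, the part containing $\varphi|Dv^n|^2$ is nonpositive and the rest is $O(n^{-1/2})$ for fixed $k$. By \eqref{eq:wk}, the last term converges to
\[
-k\int_Q\e^{-\lambda t}\varphi\,(M_kv-w_k)\cdot(v-w_k)\dd x\dd t\le\frac k4\|v-M_kv\|^2_{L^2_*(Q)},
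\]
where we used $-a\cdot b\le\frac14|a-b|^2$. Now \eqref{eq:locen} follows from \eqref{eq:choice} and \eqref{eq:wk}.

\medskip\noindent\emph{Step 4. Localisation to a compact set.}
Let $\Sigma\subset\Omega$ be compact, and take $\varphi$ as above with $\varphi=1$ on $\Sigma$. By Lemma~\ref{lem:bilinear}, for every $\eta\in(0,1]$,
\[
\Phi_{n,k}\ge-B_\lambda(F^n,A_k)\ge-C(\lambda)\big(\eta\,\cI(F^n)+\eta^{-1}\cI(A_k)\big)\qquad\text{a.e.\ in }\Omega .
\]
We use this bound outside $\Sigma$. With \eqref{eq:bounds} and \eqref{eq:locen}, it gives
\[
\limsup_{k\to\infty}\limsup_{n\to\infty}\int_\Sigma\Phi_{n,k}\dd x\le C(\lambda)\Big(\eta+\eta^{-1}\sup_k\int_{\{\varphi>0\}\setminus\Sigma}\cI(A_k)\dd x\Big).
\]
The measure of $\{\varphi>0\}\setminus\Sigma$ can be made arbitrarily small. We use equi-integrability and then let $\eta\to0$, to find that
\begin{equation}\label{eq:Sigma}
\limsup_{k\to\infty}\limsup_{n\to\infty}\int_\Sigma B_\lambda(F^n,F^n-A_k)\dd x\le0 .
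\end{equation}

\medskip\noindent\emph{Step 5. Strong convergence of the strains.}
Suppose now that
\begin{equation}\label{eq:good}
C_*\big(1+\Lambda(x)^2\big)\le\lambda^\alpha\qquad\text{for all }x\in\Sigma .
\end{equation}
Consider the linear functional $L_k(G):=\int_\Sigma B_\lambda(A_k,G)\dd x$, defined for those $G\in L^p(\Omega;H)$ with $\e^{-t/2}\dot G\in L^2(\R\times\Omega)$. By \eqref{eq:bil2} and \eqref{eq:good}, we have $|L_k(G)|\le C(\lambda)\|G\|_{L^p(\Omega;H)}$. By the Hahn--Banach theorem, $L_k$ extends to $L^p(\Omega;H)$ with the same bound. Hence \eqref{eq:conv} and \eqref{eq:Ak} imply that
\[
\lim_{k\to\infty}\lim_{n\to\infty}L_k(F^n-A_k)=\lim_{k\to\infty}L_k(F-A_k)=0 .
\]
We subtract this from \eqref{eq:Sigma}. By \eqref{eq:good}, Theorem~\ref{thm:mono} applies with $A=A_k(\cdot,x)$ for a.e.\ $x\in\Sigma$, and we deduce that
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\int_\Sigma\int_0^\infty\e^{-\lambda t}\,\Theta(F^n-A_k)\dd t\dd x=0 .
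\]
For every $\eta>0$ we have $|\cdot|\le\eta+C(\eta)\Theta$, and $A_k\to F$ in $L^1(Q_T)$. Therefore $F^n\to F$ in $L^1((0,T)\times\Sigma)$ for every $T$.

Since $\Lambda$ is finite almost everywhere, we can choose $\lambda$ and $\Sigma$ satisfying \eqref{eq:good} with $|\Omega\setminus\Sigma|$ as small as we wish. As $(F^n)$ is bounded in $L^p(Q_T)$ and $p>1$, it follows that
\begin{equation}\label{eq:strong}
F^n\to F\qquad\text{strongly in }L^1(Q_T)\text{ for every }T>0 .
\end{equation}

\medskip\noindent\emph{Step 6. Passage to the limit.}
By \eqref{eq:incr2} and \eqref{eq:bounds}, the norms of $\delta_sF^n$ and $\delta_sF$ in $L^1(Q_T)$ are at most $C(T)\ell^{p/2}$. Since $p/2>\alpha$, (A1) shows that $U'(s,\delta_sF)\in L^1((0,\infty)\times Q_T)$. Moreover, $F^n=F$ for $t\le0$, and so
\[
\|U'(s,\delta_sF^n)-U'(s,\delta_sF)\|_{L^1(Q_T)}\le C(T)\,s^{-1-\alpha}\min\big\{\ell^{p/2},\|F^n-F\|_{L^1(Q_T)}\big\}.
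\]
As $W'$ is Lipschitz continuous, \eqref{eq:strong} and dominated convergence in $s$ give $\cS[F^n]\to\cS[F]$ in $L^1(Q_T)$. By \eqref{eq:bounds}, $\frac1nDv^n\to0$ in $L^2(Q)$. Thus \eqref{eq:weak} follows from \eqref{eq:Pn}.

Finally, we pass to a subsequence along which $F^n$ and $v^n$ converge a.e.\ in $Q$. For a.e.\ $t>0$ we then have $v^n(t)\to v(t)$ and $F^n(t)\to F(t)$ a.e.\ in $\Omega$, and $\delta_sF^n(t,x)\to\delta_sF(t,x)$ for a.e.\ $(s,x)$. The functions $W$, $U$ and $-\partial_sU$ are continuous and nonnegative. Hence \eqref{eq:enineq} follows from the same inequality for $u^n$, by Fatou's lemma on the left-hand side and \eqref{eq:conv} on the right-hand side.
\end{proof}

The solution just constructed agrees with a regular solution for as long as the latter exists. In that case a single value of $\lambda$ serves for all $x$, and we obtain a rate of convergence.

\begin{theorem}\label{thm:rate}
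Under the hypotheses of Theorem~\ref{thm:main}, let $\bar u$ satisfy $\bar u=u_0$ for $t\le0$ and \eqref{eq:weak} for all test functions supported in $[0,T)\times\Omega$. Suppose that
\[
\bar u\in W^{1,2}(-\infty,T;W^{1,2}_0(\Omega)),\qquad \operatorname*{ess\,sup}_{x\in\Omega}\int_{-\infty}^T|D\dot{\bar u}|^2\dd t<\infty .
\]
Then $\|v^n-\dot{\bar u}\|_{L^\infty(0,T;L^2(\Omega))}\le C(\bar u,T)\,n^{-1/2}$. In particular, the solution obtained in Theorem~\ref{thm:main} equals $\bar u$ in $Q_T$.
\end{theorem}

\begin{proof}
Let $t_1\in(0,T)$, and let $A$ and $F$ be the paths $D\bar u$ and $Du^n$, continued as constants for $t>t_1$. Since $[A]\le C\|\dot A\|_{L^2(\R)}$, there is a $\lambda$, independent of $x$, $n$ and $t_1$, for which \eqref{eq:mono} holds. By \eqref{eq:P1} and \eqref{eq:weak}, we have $\ddot{\bar u}\in L^2(0,T;W^{-1,2}(\Omega))$ and $\dot{\bar u}(0+)=v_0$. We may therefore test the difference of the two equations with $\e^{-\lambda t}(v^n-\dot{\bar u})$ on $(0,t_1)$. The stress term is nonnegative by \eqref{eq:mono}, and so
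\[
\frac{\e^{-\lambda t_1}}2\|(v^n-\dot{\bar u})(t_1)\|^2_{L^2(\Omega)}\le-\frac1n\int_{Q_{t_1}}\e^{-\lambda t}Dv^n\cdot(Dv^n-D\dot{\bar u})\dd x\dd t\le\frac1{4n}\|D\dot{\bar u}\|^2_{L^2(Q_T)} .\qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

A non-integrable power-law memory suffices for the global weak solvability of rectilinear K-BKZ flows with large data. No Newtonian viscosity is needed, and the potential may be nonconvex and bounded. The same holds for the corresponding systems of small-strain viscoelasticity in every dimension.

We have not proved uniqueness. The exponent $\lambda$ in Theorem~\ref{thm:mono} depends on the material point, and we do not know whether it can be bounded uniformly in $x$, even when $d=1$.

Our proof uses $\alpha>0$ in an essential way, since this makes the strain continuous in time at almost every material point. Integrable singular kernels, such as that of the Doi--Edwards model, are not covered, and neither is the borderline kernel $m(s)\sim s^{-1}$.

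General three-dimensional flows of the fluid \eqref{eq:KBKZ} are also beyond the scope of this paper. There the relative deformations compose multiplicatively along particle paths, and the dissipation does not control their rotational part. It would be interesting to know whether Lemma~\ref{lem:coercive} and Theorem~\ref{thm:mono} have counterparts in that setting.

\end{document}
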